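\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lac}{\mathrm{lac}}
\allowdisplaybreaks

\begin{document}

\title[Simplex Averaging Operators: Sharp Quasi-Banach Bounds]{Simplex Averaging Operators: Sharp Quasi-Banach Bounds\\ and Maximal Estimates in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical exponent of the $k$-simplex averaging operator $S^k$ for every $k\geq 3$ in all sufficiently high dimensions $d$. The operator maps $L^p\times\cdots\times L^p\to L^{p/k}$ if $p>\frac{d+2k-2}{d+k-1}$, and it does not if $p<\frac{d+2k-2}{d+k-1}$. More generally, we determine up to its boundary the set of admissible exponents near $L^1\times\cdots\times L^1$, both for $S^k$ and for its lacunary maximal function. For the full maximal operator of Cook, Lyall, and Magyar we show that the critical exponent is $1+\frac{k-1}{d}+O_k(d^{-2})$, and in particular that it is not Stein's exponent $\frac d{d-1}$.
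\end{abstract}

\maketitle

\section{Introduction}

Fix points $u_0=0,u_1,\ldots,u_k\in\R^d$ at mutual distance one. For $t>0$ the $k$-simplex average at scale $t$ is
\[
S^k_t(f_1,\ldots,f_k)(x):=\int_{O(d)}\prod_{i=1}^k f_i(x-tRu_i)\,d\mu(R),
\]
with $\mu$ the Haar probability measure. We study the three operators
\[
S^k:=S^k_1,\qquad S^k_{\lac}:=\sup_{m\in\mathbb Z}|S^k_{2^m}|,\qquad S^k_*:=\sup_{t>0}|S^k_t|.
\]
For $k=1$ and $d\geq3$ they are bounded on $L^p$ for $p\geq1$, for $p>1$ \cite{Cal}, and for $p>\frac d{d-1}$ \cite{Stein}, respectively. For larger $k$ one asks how close to $L^1$ the inputs can be taken. The natural target is then $L^r$ with $r<1$.

Bounds of this kind were proved by Cook, Lyall, and Magyar \cite{CLM} in high dimensions and by Iosevich, Palsson, and Sovine \cite{IPS} for all $d\geq k$. To our knowledge the optimal exponent was not known for any $k\geq3$ in any dimension. Our main result is:

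\begin{theorem}\label{t1}
For each $k\geq3$ there is a $d_0(k)$ such that, in dimensions $d\geq d_0(k)$, the operators $S^k$ and $S^k_{\lac}$ map $L^p\times\cdots\times L^p\to L^{p/k}$ if
\[
p>1+\frac{k-1}{d+k-1},
\]
and they do not if the opposite strict inequality holds.
\end{theorem}

\noindent This follows from a description of all exponents near $(1,\ldots,1)$. Write $\eps_i:=1-\frac1{p_i}$ and $\frac1r:=\sum_i\frac1{p_i}$, and consider the $2^k-1$ inequalities
\begin{align}
(d-1)\eps_i+3\sum_{j\neq i}\eps_j&\geq k-1, && 1\leq i\leq k,\label{c1}\\
(d+2|I|-2)\sum_{i\in I}\eps_i+(2|I|+1)\sum_{j\notin I}\eps_j&\geq |I|(k-1), && I\subseteq\{1,\ldots,k\},\ |I|\geq2.\label{c2}
\end{align}

\begin{theorem}\label{t2}
For each $k\geq3$ there is an $\eps_0=\eps_0(k)>0$ such that the following holds for all $d\geq2k$ and $1\leq p_i\leq\infty$.
\begin{enumerate}
\item[(a)] If $S^k\colon L^{p_1}\times\cdots\times L^{p_k}\to L^s$ for some $s>0$, then \eqref{c1} and \eqref{c2} hold.
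\item[(b)] If \eqref{c1} and \eqref{c2} hold strictly and every $\eps_i<\eps_0$, then
\[
S^k\colon L^{p_1}\times\cdots\times L^{p_k}\to L^s\quad\text{for } r\leq s\leq\tfrac23,
\qquad S^k_{\lac}\colon L^{p_1}\times\cdots\times L^{p_k}\to L^r.
\]
\end{enumerate}
\end{theorem}

\noindent When all $\eps_i$ are equal, the strongest inequality is \eqref{c2} with $|I|=k$. It reads $\eps_i\geq\frac{k-1}{d+2k-2}$, which is the threshold in Theorem \ref{t1}. The full maximal operator has a strictly smaller range, which we determine to first order in $1/d$.

\begin{theorem}\label{t3}
Let $k\geq3$. The bound $S^k_*\colon L^p\times\cdots\times L^p\to L^{p/k}$
\begin{enumerate}
\item[(a)] fails if $d\geq k+1$ and $p<1+\frac{k-1}{d+k-2}$;
\item[(b)] holds if $d>k(k+1)$ and $p>1+\frac{k-1}{d-3k+1}$.
\end{enumerate}
\end{theorem}

\noindent The number in (a) exceeds $\frac d{d-1}$ whenever $d\geq k+1$. Hence the direct analogue of Stein's theorem is false for every $k\geq3$.

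The main step is a structure theorem. After fixing a frequency for each edge of the simplex, there are two possibilities. Either few $k$-tuples from the input sets are nearly regular, and the trivial bound improves. Or large parts of the sets resemble $k$ mutually orthogonal circles, thickened in the remaining directions, and Plancherel's theorem improves. The loss in the second case is a power of the gain in the first, and \emph{this power depends only on $k$}. In high dimensions it is harmless, and we obtain the exact exponent.

The proof gives $d_0(k)\leq k^{O(k)}$. We do not decide the boundary cases or the sharp range in lower dimensions, and we do not close the gap in Theorem \ref{t3}.

\section{Comparison with the Bounds of Cook, Lyall, and Magyar}

Let $d\geq km$ with $m\geq2$, and put $q=\frac m{m-1}$. In \cite{CLM} the operator $S^k$ is majorized pointwise by a product of powers of spherical averages. As recorded in \cite[Corollary 2.2]{IPS}, this yields $S^k\colon L^p\times\cdots\times L^p\to L^{p/k}$ for
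\[
p=\frac{kq^{k-1}}{2+q+\cdots+q^{k-2}}.
\]
The best choice $m=\lfloor d/k\rfloor$ gives $p=1+\frac{(k-1)(k+2)}{2d}+O_k(d^{-2})$. The same majorization bounds $S^k_*$ once $p$ exceeds this value by the factor $\frac d{d-1}$. The method of \cite{IPS} applies for all $d\geq k$ and gives $p>\frac{k(d+1)}{2d}$ for $S^k$. By Theorems \ref{t1} and \ref{t3}, the true threshold for all three operators is $1+\frac{k-1}d+O_k(d^{-2})$.

\section{Background}

Most earlier work concerns triangles. Greenleaf and Iosevich \cite{GI} introduced $S^2$ in connection with a Falconer-type problem. Its Banach-range bounds in the plane were found in \cite{GIKL}, and quasi-Banach bounds in higher dimensions in \cite{PS}. Lacunary and localized maximal triangle averages were treated in \cite{BF} and \cite{BFO}. Recently Iosevich, Palsson, and Pham \cite{IPP} obtained further $L^p$-improving and maximal estimates for triangles in dimensions $d\geq4$.

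We borrow several ideas. The orthogonal circles are Lenz's construction for the unit distance problem \cite{Erd}, and we thicken them as in Knapp's example. Sampling common neighbors, as in Lemma \ref{refine}, is dependent random choice \cite{FS}. The passage from unit cubes to $\R^d$ is that of Grafakos and Kalton \cite{GK}, in the form given in \cite{IPS}. Single-scale bounds were transferred to lacunary multilinear bounds in \cite{CLS} and \cite{BF}; we give a direct argument for positive operators.

Implicit constants may depend on $d$, $k$ and the exponents. We put $Q_0:=[-3,4]^d$, write $1_F$ for $(1_{F_1},\ldots,1_{F_k})$, and let $P_V$ denote orthogonal projection onto $V$. Let $\delta_0$ be the Dirac mass on $\R$ and let $y_0=x$. By uniqueness of invariant measures,
\begin{align}
S^k_t(f_1,\ldots,f_k)(x)&=c_1t^{k(k+1-d)}\int\prod_{i=1}^kf_i(y_i)\prod_{0\leq i<j\leq k}\delta_0(|y_i-y_j|^2-t^2)\,dy,\label{leray}\\
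\int S^k(f_1,\ldots,f_k)\,dx&=c_2\int\prod_{i=1}^kf_i(y_i)\prod_{1\leq i<j\leq k}\delta_0(|y_i-y_j|^2-1)\,dy,\label{face}
\end{align}
where $c_1,c_2>0$ depend only on $d$ and $k$.

\section{Necessary Conditions}\label{s4}

For $w\in[0,\infty)^k$ define
\[
D_i(w):=(d-1)w_i+2\sum_{l\neq i}w_l+\max_{l\neq i}w_l .
\]
Conditions \eqref{c1} and \eqref{c2} say exactly that $\sum_i\eps_iD_i(w)\geq(k-1)\sum_iw_i$ for all nonzero $w\in\{0,1\}^k$. Each $D_i$ is linear on every cone on which the order of the coordinates is fixed, and these cones are generated by vectors in $\{0,1\}^k$. So if the conditions hold strictly, there is a $c>0$ with
\begin{equation}\label{cone}
\sum_i\eps_iD_i(w)\geq(1+c)(k-1)\sum_iw_i\qquad\text{for all }w\in[0,\infty)^k.
\end{equation}

\subsection{Orthogonal circles: proof of Theorem \ref{t2}(a)}
Fix a nonzero $w\in\{0,1\}^k$. Split $\R^d=V_1\oplus\cdots\oplus V_k\oplus Z$ orthogonally, where $V_i$ is a plane with orthonormal basis $e_i,e_i'$. For small $\delta>0$ let $F_i$ consist of the points
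\[
y_i=\varrho_i(e_i\cos\alpha_i+e_i'\sin\alpha_i)+\sum_{l\neq i}\delta^{w_i+w_l}\xi_{il}+\delta^{w_i}\zeta_i,
\qquad |y_i|^2=\tfrac12+\delta^{w_i+\max_{l\neq i}w_l}s_i .
\]
The parameters $\alpha_i,s_i\in\R$, $\xi_{il}\in V_l$ and $\zeta_i\in Z$ range over a small fixed ball about $0$, and the second equation determines $\varrho_i>0$. The Jacobian of this parametrization is $\frac12\delta^{D_i(w)}$, so $|F_i|\approx\delta^{D_i(w)}$.

The functions
\[
|x-y_i|^2-1\quad(1\leq i\leq k),\qquad \delta^{-w_i-w_j}(|y_i-y_j|^2-1)\quad(1\leq i<j\leq k)
\]
are smooth in $x$, the parameters and $\delta$, up to and including $\delta=0$. They vanish when the parameters are $0$ and $x=x_0:=(2k)^{-1/2}\sum_ie_i'$. Consider their Jacobian matrix at that point in the variables $\alpha_i$ and $\xi_{ij}\cdot e_j$, $i<j$. It is block triangular, with diagonal blocks $-k^{-1/2}I$ and $-\sqrt2\,I$. By \eqref{leray} and the implicit function theorem,
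\[
S^k(1_F)(x)\gtrsim\delta^{\sum_iD_i(w)-(k-1)\sum_iw_i}
\]
for $x$ in a fixed ball about $x_0$. Boundedness forces the right side to be $O(\delta^{\sum_iD_i(w)/p_i})$. Letting $\delta\to0$ gives the condition belonging to $w$. \qed

\subsection{An axis and a sphere: proof of Theorem \ref{t3}(a)}
Let $e,e'$ be orthonormal. Let $F_1$ be the $\delta$-neighborhood of the segment $[0,e]$, and for $j\geq2$ let
\[
F_j=\{y:|y\cdot e|\leq\delta,\ \big||y|^2-1\big|\leq10\delta\}.
\]
Then $|F_1|\approx\delta^{d-1}$ and $|F_j|\approx\delta^2$. For $x$ near $(e'-e)/2$ put $a=(|x|^2-1)/(2x\cdot e)$, which is near $\frac12$, and put $t^2=1+a^2$. Then $|x-ae|=t$.

Let $y_i=x-tRu_i$ with $R$ random. With probability $\gtrsim\delta^{d-1}$ we have $|y_1-ae|\leq\delta$. In that case $|y_j\cdot e|\leq\delta$ already implies $y_j\in F_j$, because $|y_j|^2=t^2-|y_1|^2+2y_j\cdot y_1$.

Given $y_1$, we have $y_j=\frac12(x+y_1)+R'v_j$. Here $v_2,\ldots,v_k$ are linearly independent vectors in $H=(x-y_1)^\perp$, and $R'$ is uniform in $O(H)$. The length of $P_He$ is bounded below and $\dim H\geq k$. Hence the random vector $(R'v_j\cdot e)_{j\geq2}$ has a density that is bounded below near the origin. Since $(x+y_1)\cdot e$ is close to $0$, the conditional probability that all $|y_j\cdot e|\leq\delta$ is $\gtrsim\delta^{k-1}$.

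Thus $S^k_*(1_F)\gtrsim\delta^{d+k-2}$ on a fixed ball, and boundedness requires $(d+2k-3)/p\leq d+k-2$. \qed

\section{Quasi-Banach Bounds from $L^1$ Bounds for Non-Concentrated Sets}\label{s5}

We take $\eps_0\leq\frac14$ so small that \eqref{c1}, with all $\eps_i<\eps_0$, forces $d>k(k+1)\geq4k$. It then also forces $\eps_i>0$. A further restriction on $\eps_0$ is made at the end of Section \ref{s6}, where we prove the following.

\begin{proposition}\label{main}
Let the exponents be as in Theorem \ref{t2}(b). Let $K\geq1$ and $v_i>0$. Suppose that $F_i\subseteq Q_0$ satisfy $|F_i|\leq v_i$ and
\begin{equation}\label{frost}
|F_i\cap B(z,\rho)|\leq K\rho\, v_i\qquad\text{for all }z\in\R^d,\ \rho>0.
\end{equation}
Then $\|S^k(1_F)\|_1\lesssim K^{1/4}\prod_iv_i^{1-\eps_i}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}(b) for $S^k$]
Let $F_i\subseteq Q_0$ be arbitrary sets of measure $v_i>0$. Suppose that the bounded set $X=\{S^k(1_F)>\lambda\}$ has positive measure, and let $K=C/|X|\geq1$ with $C$ large.

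Let $H_i$ be the union of the open balls for which \eqref{frost} fails. By Vitali's lemma, $H_i$ is covered by balls $B(z_\nu,5\rho_\nu)$ with $\sum_\nu\rho_\nu\leq1/K$. So the set of $x$ whose unit sphere meets some $H_i$ has measure $O(1/K)\leq|X|/2$. Outside this set we may replace each $F_i$ by $F_i\setminus H_i$, which satisfies \eqref{frost}. Proposition \ref{main} gives
\[
\lambda|X|\lesssim|X|^{-1/4}\prod_i|F_i|^{1-\eps_i}.
\]
This is a bound in $L^{4/5,\infty}$ on a bounded set, and hence
\begin{equation}\label{restr}
\|S^k(1_F)\|_{2/3}\lesssim\prod_i|F_i|^{1-\eps_i}\qquad(F_i\subseteq Q_0).
\end{equation}

The hypotheses are open, so \eqref{restr} also holds with slightly smaller $\eps_i$. If $f_i$ is supported in $Q_0$ and $\|f_i\|_{p_i}=1$, then $|f_i|\leq\sum_{m\geq0}2^m1_{F_{i,m}}$ with $|F_{i,m}|\lesssim2^{-mp_i}$. Summing a geometric series gives $\|S^k(f_1,\ldots,f_k)\|_{2/3}\lesssim1$. Finally, for $r\leq s\leq\frac23$ and general $f_i$, we sum over unit cubes $Q$:
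\[
\|S^k(f_1,\ldots,f_k)\|_s^s\lesssim\sum_Q\prod_i\|f_i\|^s_{L^{p_i}(7Q)}\lesssim\prod_i\|f_i\|_{p_i}^s .
\]
The last step is H\"older's inequality together with $s\geq r$.
\end{proof}

\section{The $L^1$ Bound for Non-Concentrated Sets}\label{s6}

\subsection{Frequency decomposition}
Choose $\varphi\in C_c^\infty(\R)$, supported in $|s|\leq\frac1{100k}$, with integral $1$ and with vanishing moments of orders $1,\ldots,d$. Put $\kappa_0=\varphi$, and for $n\geq1$ put $\kappa_n(s)=2^n\varphi(2^ns)-2^{n-1}\varphi(2^{n-1}s)$. Write $\kappa_n(s)=\int\widehat\kappa_n(\tau)e^{i\tau s}\,d\tau$. Then
\begin{equation}\label{kap}
|\kappa_n(s)|\lesssim2^n1_{\{|s|\leq2^{-n}/50k\}},\qquad
\int|\widehat\kappa_n(\tau)|(1+|\tau|)^{-h/2}\,d\tau\lesssim2^{n(1-h/2)}\quad(0\leq h\leq d).
\end{equation}
For nonnegative integers $\bn=(n_{ij})_{1\leq i<j\leq k}$, with $n_{ji}:=n_{ij}$ and $|\bn|:=\sum_{i<j}n_{ij}$, let
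\[
\Lambda_\bn(f_1,\ldots,f_k):=\int\prod_if_i(y_i)\prod_{i<j}\kappa_{n_{ij}}(|y_i-y_j|^2-1)\,dy .
\]
Expand each kernel as a Fourier integral and freeze all points except $y_i$ and $y_j$. The only term of the phase that involves both of them is $-2\tau_{ij}\,y_i\cdot y_j$. For functions supported in $Q_0$, Plancherel's theorem and \eqref{kap} therefore give
\begin{equation}\label{crude}
|\Lambda_\bn(f_1,\ldots,f_k)|\lesssim2^{|\bn|-dn_{ij}/2}\|f_i\|_2\|f_j\|_2\prod_{l\neq i,j}\|f_l\|_1 .
\end{equation}
Taking the largest $n_{ij}$ shows that $\sum_\bn\Lambda_\bn$ converges absolutely for bounded inputs. Its sum is the integral on the right of \eqref{face}. This is clear for continuous inputs, and it follows in general by bounded approximation.

The estimate \eqref{crude} improves for thin sets.

\begin{lemma}\label{planch}
Let $U,U'\subseteq\R^d$ be subspaces of the same dimension $h$. Suppose that two of their principal angles are right angles and that the others have cosine at least $\frac12$. Let $g,g'$ vanish outside $E,E'\subseteq Q_0$. Suppose that the sections of $E$ and $E'$ by affine $2$-planes have areas at most $a$ and $a'$, respectively. Then
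\[
\Big|\iint e^{-2i\tau y\cdot y'}g(y)g'(y')\,dy\,dy'\Big|\lesssim(1+|\tau|)^{-\frac{d-h-2}2}\big(aa'\,|P_UE|\,|P_{U'}E'|\big)^{1/2}\|g\|_2\|g'\|_2 .
\]
\end{lemma}

\begin{proof}
Write $y=u+\xi$ and $y'=u'+\xi'$ with $u\in U$, $\xi\in U^\perp$, $u'\in U'$, $\xi'\in U'^\perp$. For fixed $u,u'$ the product $y\cdot y'$ equals $\xi\cdot\xi'$ plus terms that involve at most one of $\xi,\xi'$. These terms only modulate $g$ and $g'$.

The pair $U^\perp,U'^\perp$ has the same nonzero principal angles as the pair $U,U'$. So there are orthonormal coordinates $\xi=(v,m)$ and $\xi'=(v',m')$ in $\R^2\times\R^{d-h-2}$ in which $\xi\cdot\xi'=\sum_\ell c_\ell m_\ell m_\ell'$, with $\frac12\leq c_\ell\leq1$. Integrate in $v$ and $v'$ first; Cauchy--Schwarz produces the factor $(aa')^{1/2}$. Next apply Plancherel's theorem in $m$, or Cauchy--Schwarz if $|\tau|\leq1$. Finally apply Cauchy--Schwarz in $u$ and $u'$.
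\end{proof}

\subsection{Refinement by common neighbors}
Fix sets $F_i$ as in Proposition \ref{main}, and fix $\bn$. The measures $\nu_i=v_i^{-1}1_{F_i}\,dy$ have mass at most $1$; let $\nu$ be their product. Put
\[
\Phi(y):=c_0\prod_{i<j}2^{-n_{ij}}\kappa_{n_{ij}}(|y_i-y_j|^2-1),
\]
where $c_0=c_0(d,k)>0$ is chosen so that $|\Phi|\leq1$. A \emph{box} is a product $A=A_1\times\cdots\times A_k$ of measurable sets $A_i\subseteq F_i$. We write $\Theta(A):=|\int_A\Phi\,d\nu|$. Let $\theta:=\Theta(F_1\times\cdots\times F_k)$, which we may assume is positive, and set
\[
\sigma:=\frac{\theta}{C_0K},\qquad\eta:=\log_2\frac1\sigma,\qquad\gamma:=\frac1{100k}.
\]
Here $C_0=C_0(d,k)$ is large, so any constant depending on $d$ and $k$ can be absorbed in a factor $\sigma^{-1}$. In the rest of this section \emph{$C$ and $L$ depend only on $k$}.

Let $N_n(z):=\{y:\big||y-z|^2-1\big|\leq2^{-n}\}$. Every section of this shell by an affine $2$-plane has area at most $2\pi2^{-n}$. For a triple $z=(z_1,z_2,z_3)$ in $Q_0$ put $N_n(z):=\bigcap_mN_n(z_m)$. Call the triple \emph{$\beta$-fat} if $|(z_2-z_1)\wedge(z_3-z_1)|\geq\beta$, and let $V(z)$ be the plane spanned by these two differences. We use three elementary facts.
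\begin{enumerate}
\item[(G1)] If $z$ is $\beta$-fat, then $P_{V(z)}N_n(z)$ has diameter $O(2^{-n}/\beta)$.
\item[(G2)] If $z$ is $\beta$-fat and $P_W\{z_1,z_2,z_3\}$ has diameter at most $\ell$, then $\|P_WP_{V(z)}\|\lesssim\ell/\beta$.
\item[(G3)] Three $\rho$-separated points of a shell $N_n(y)$ with $2^{-n}\leq\rho^2/16$ form a $c\rho^3$-fat triple, with $c$ absolute.
\end{enumerate}
For (G1) and (G2), write a unit vector of $V(z)$ in terms of $z_2-z_1$ and $z_3-z_1$; the coefficients are $O(1/\beta)$. For (G1) note also that $|y-z_m|^2-|y-z_1|^2$ is affine in $y$ with gradient $2(z_1-z_m)$.

For (G3), let $z'$ be the foot of the altitude from $z_2$ to the longest side $z_1z_3$. If $|z_2-z'|\geq\rho/2$ we are done. Otherwise $z'$ is at distance at least $\rho/2$ from $z_1$ and $z_3$, so $|z'-y|^2\leq1+2^{-n}-\rho^2/4$. Since $|z_2-y|^2\geq1-2^{-n}$, we get $|z_2-z'|\geq c\rho^2$.

The next lemma makes all sets but one thin in nearly the same plane, while preserving the size of the \emph{oscillatory} integral $\Theta$.

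\begin{lemma}\label{refine}
Let $0<\beta\leq\sigma$ and let $A$ be a box with $\Theta(A)\geq\beta$. Let $l$ be an index such that $2^{-n_{al}}\leq\beta^{15}$ for some $a\neq l$. Then there are a box $A'\subseteq A$ with $\Theta(A')\geq\beta^{7k}$ and $\beta^{22}$-fat triples $z^a\in A_l^3$, one for each $a\neq l$, such that
\[
A_a'\subseteq N_{n_{al}}(z^a)\qquad\text{and}\qquad\|P_{V(z^a)}-P_{V(z^b)}\|\leq\gamma\qquad(a,b\neq l).
\]
\end{lemma}

\begin{proof}
Cover the Grassmannian of planes by $O(1)$ sets $\Gamma$ of diameter at most $\gamma$. For $a\neq l$, a \emph{$\Gamma$-piece} is a set $N_{n_{al}}(z)$ for which $z\in A_l^3$ is $\beta^{22}$-fat and $V(z)\in\Gamma$.

For each $a$ and $\Gamma$ separately, remove $\Gamma$-pieces from $A_a$ for as long as some piece meets the remainder in $\nu_a$-measure at least $\beta^7$. This stops after at most $\beta^{-7}$ steps. Call the removed set $A_a^\Gamma$. As $\Gamma$ varies, the sets $A_a^\Gamma$ generate a partition of $A_a$ into $O(1)$ atoms. Hence there is a box $A''$ with $\Theta(A'')\geq\beta^2$ such that $A''_l=A_l$ and every other factor is an atom.

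The set $G=\{y\in A'':\Phi(y)\neq0\}$ has $\nu(G)\geq\beta^2$. For $z\in A_l^3$, let $G(z)$ be the set of tuples $(y_a)_{a\neq l}$ that lie in $G$ when completed by each of $z_1,z_2,z_3$. By H\"older's inequality, the integral of the measure of $G(z)$ against $d\nu_l^3(z)$ is at least $\beta^6$. By \eqref{frost}, the triples that are not $\beta^7$-separated contribute at most $3K\beta^7\leq\beta^6/2$.

So some $\beta^7$-separated triple $z$ has $G(z)$ of measure at least $\beta^7$. Since $G(z)\subseteq\prod_{a\neq l}\big(A''_a\cap N_{n_{al}}(z)\big)$, we have
\[
\nu_a\big(A_a''\cap N_{n_{al}}(z)\big)\geq\beta^7\qquad\text{for every }a\neq l.
\]
By (G3) and the hypothesis on $l$, the triple $z$ is $\beta^{22}$-fat. Choose $\Gamma$ containing $V(z)$. By the stopping rule, $A''_a$ is not disjoint from $A_a^\Gamma$. As it is an atom, $A_a''\subseteq A_a^\Gamma$.

Now split each $A''_a$ into at most $\beta^{-7}$ disjoint sets, each contained in one $\Gamma$-piece. One of the resulting boxes $A'$ has $\Theta(A')\geq\beta^{2+7(k-1)}\geq\beta^{7k}$.
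\end{proof}

\subsection{Proof of Proposition \ref{main}}
Put $\sigma_*:=\sigma^{(7k)^k}$ and $L:=45(7k)^k$. Call an edge $ij$ \emph{large} if $n_{ij}\geq L\eta$, that is, if $2^{-n_{ij}}\leq\sigma_*^{45}$. Let $\cK$ be the set of indices all of whose edges are large. Define
\[
b_i:=\log_2\frac1{v_i},\qquad M_i:=\max_{l\neq i}n_{il},\qquad\tilde b_i:=b_i-M_i-2\sum_{l\in\cK\setminus\{i\}}n_{il}.
\]
In steps (A)--(C) we prove that, for all $i\neq j$,
\begin{equation}\label{pair}
\tilde b_i+\tilde b_j\geq(d-2|\cK|)n_{ij}-C\eta,\qquad\tilde b_i\geq-C\eta .
\end{equation}
Fix $i\neq j$ and let $J:=\cK\setminus\{i,j\}$.

\medskip
\noindent\textit{(A) Selecting a thin box:}
Start from $F_1\times\cdots\times F_k$ and $\beta=\sigma$. Apply Lemma \ref{refine} successively for each $l\in J$. If $ij$ is large, apply it next for $l=i$ and last for $l=j$. We obtain a box $A$ with $\Theta(A)\geq\sigma_*$. For each index $l$ that was used and each $a\neq l$, we also obtain a plane $V_l^a$. These have the following properties.
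\begin{enumerate}
\item[(i)] $A_a$ lies in a shell $N_{n_{al}}(z)$, and $P_{V_l^a}A_a$ has diameter $O(2^{-n_{al}}\sigma_*^{-22})$.
\item[(ii)] $\|P_{V_l^a}-P_{V_l^b}\|\leq\gamma$.
\item[(iii)] If $l$ was used after $l'$, then $\|P_{V_{l'}^l}P_{V_l^a}\|\lesssim2^{-n_{ll'}}\sigma_*^{-44}$, and this norm is at most $\gamma$.
\end{enumerate}
Property (i) is (G1). For (iii), the triple spanning $V_l^a$ was drawn from the $l$th factor after that factor had been made thin in $V_{l'}^l$, so (G2) applies. The final bound in (iii) holds because $ll'$ is large. By (ii) and (iii), any two planes with different lower indices satisfy $\|P_VP_{V'}\|\leq2\gamma$.

If $ij$ is not large, choose planes $V_j^i$ and $V_i^j$ orthogonal to each other and to all $V_l^i$ and $V_l^j$ with $l\in J$. This is possible since $d\geq4k$. For these two planes the diameter bound in (i) holds trivially with $\sigma_*^{-45}$ in place of $\sigma_*^{-22}$.

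\medskip
\noindent\textit{(B) Linear algebra for the thin directions:}
Let $U$ be spanned by the planes $V_l^i$ with $l\in J\cup\{j\}$. Let $U'$ be spanned by the projections onto $(V_j^i)^\perp$ of the planes $V_l^j$ with $l\in J\cup\{i\}$. By (iii), projecting moves a unit vector of $V_l^j$ by $O(2^{-n_{jl}}\sigma_*^{-44})$, and by at most $\gamma$. So $A_j$ remains thin in the projected planes, up to a factor $\sigma^{-C}$.

Orthonormal bases of the planes combine to give nearly orthonormal bases of $U$ and $U'$. Both spaces thus have dimension $h=2|J|+2$, and
\begin{equation}\label{thin}
|P_UA_i|\leq\sigma^{-C}2^{-2n_{ij}-2\sum_{l\in J}n_{il}},\qquad|P_{U'}A_j|\leq\sigma^{-C}2^{-2n_{ij}-2\sum_{l\in J}n_{jl}}.
\end{equation}
The plane $V_j^i\subseteq U$ is exactly orthogonal to $U'$, so two principal angles are right angles. By (ii), the basis vectors with $l\in J$ can be chosen to match to within $3\gamma$. By the min-max principle, the other $2|J|$ principal angles have cosine at least $\frac12$. Hence Lemma \ref{planch} applies to $U$ and $U'$.

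\medskip
\noindent\textit{(C) Applying Plancherel's theorem:}
Freeze the points $y_l$ with $l\neq i,j$. Let $E\subseteq A_i$ and $E'\subseteq A_j$ be the subsets on which the kernels joining $y_i$ and $y_j$, respectively, to the frozen points are all nonzero.

The planar sections of $E$ have area at most $\sigma^{-C}2^{-M_i}$. Indeed, suppose $M_i=n_{il}$. If $l\neq j$, then $E\subseteq N_{M_i}(y_l)$. If $l=j$ and $ij$ is large, use (i). In the remaining case $M_i<L\eta$ and there is nothing to prove. In the same way, the sections of $E'$ have area at most $\sigma^{-C}2^{-M_j}$.

Expand $\kappa_{n_{ij}}$ as a Fourier integral, and absorb the other kernels and the factors $e^{i\tau|y_i|^2}$, $e^{i\tau|y_j|^2}$ into the densities of $\nu_i$ and $\nu_j$. This gives functions supported on $E$ and $E'$, with $L^2$ norms $O(2^{b_i/2})$ and $O(2^{b_j/2})$. Apply Lemma \ref{planch} and \eqref{kap}, and then integrate over the frozen points. We find
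\[
\sigma_*^2\leq\Theta(A)^2\leq\sigma^{-C}\,2^{-(d-2|J|-4)n_{ij}}\,2^{-M_i-M_j}\,|P_UA_i|\,|P_{U'}A_j|\,2^{b_i+b_j}.
\]
Inserting \eqref{thin} and taking logarithms gives
\[
b_i+b_j\geq(d-2|J|)n_{ij}+M_i+M_j+2\sum_{l\in J}(n_{il}+n_{jl})-C\eta .
\]
This is the first inequality in \eqref{pair}.

For the second, note that $\nu_i(E)\geq\sigma_*$ for some choice of the frozen points. The fibers of $P_U$ have dimension at least two, so $|E|\leq\sigma^{-C}2^{-M_i}|P_UA_i|$. Now \eqref{thin} gives $\tilde b_i\geq-C\eta$.

\medskip
\noindent\textit{(D) Summing over the edges:}
With $C$ as in \eqref{pair}, define
\[
w_i:=\frac{\tilde b_i+C\eta}{d-2|\cK|},\qquad\Delta_{ij}:=w_i+w_j-n_{ij},\qquad\Delta:=\sum_{i<j}\Delta_{ij}.
\]
By \eqref{pair}, all $w_i$ and $\Delta_{ij}$ are nonnegative. Also $(k-1)\sum_iw_i=|\bn|+\Delta$. Use $n_{il}\geq w_i+w_l-\Delta$ in the identity
\[
b_i=(d-2|\cK|)w_i+M_i+2\sum_{l\in\cK\setminus\{i\}}n_{il}-C\eta .
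\]
This yields
\[
b_i\geq(d-1)w_i+2\sum_{l\in\cK\setminus\{i\}}w_l+\max_{l\neq i}w_l-2k\Delta-C\eta .
\]
If $l\notin\cK$, then some edge $ll'$ is not large, and so $w_l\leq n_{ll'}+\Delta\leq L\eta+\Delta$. Therefore
\[
b_i\geq D_i(w)-C'(\Delta+\eta),
\]
where $C'$ depends only on $k$.

We now require $kC'\eps_0\leq\frac14$. Then \eqref{cone} gives
\[
\sum_i\eps_ib_i\geq(1+c)(|\bn|+\Delta)-\tfrac14(\Delta+\eta)\geq(1+c)|\bn|-\tfrac14\eta .
\]
Equivalently, $2^{|\bn|}\leq2^{-c|\bn|}(C_0K/\theta)^{1/4}\prod_iv_i^{-\eps_i}$. Since $\theta\leq1$,
\[
|\Lambda_\bn(1_F)|=c_0^{-1}\theta\,2^{|\bn|}\prod_iv_i\lesssim2^{-c|\bn|}K^{1/4}\prod_iv_i^{1-\eps_i}.
\]
Summing over $\bn$ and using \eqref{face} completes the proof. \qed

\section{Applications to the Lacunary and Full Maximal Operators}\label{s7}

Assume throughout that $d>k(k+1)$. It suffices to take suprema over finite sets of radii, with constants independent of the set. Identities therefore need only hold almost everywhere.

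\subsection{Radii in $[1,2]$}
Now let $\bn=(n_{ij})_{0\leq i<j\leq k}$ include the edges at $y_0=x$. Let $T_{\bn,t}$ be the integral in \eqref{leray} with each $\delta_0$ replaced by the corresponding $\kappa_{n_{ij}}$. If $t=t(x)\in[1,2]$ is measurable, then after Fourier expansion of the kernels it enters only through a unimodular function of $x$. So the proof of \eqref{crude} gives, for $f_0,\ldots,f_k$ supported in $Q_0$ and $0\leq i<j\leq k$,
\begin{equation}\label{crude2}
\Big|\int f_0(x)\,T_{\bn,t(x)}(f_1,\ldots,f_k)(x)\,dx\Big|\lesssim2^{|\bn|-dn_{ij}/2}\|f_i\|_2\|f_j\|_2\prod_{l\neq i,j}\|f_l\|_1 .
\end{equation}
For the largest $n_{ij}$ the factor is at most $2^{-c|\bn|}$. As before, $S^k_t=c_1t^{k(k+1-d)}\sum_\bn T_{\bn,t}$ on bounded inputs.

\begin{proposition}\label{loc}
If $\eps>\frac{k-1}{d-2k}$ and $F_i\subseteq Q_0$, then
\[
\Big\|\sup_{1\leq t\leq2}S^k_t(1_F)\Big\|_{L^1([0,1]^d)}\lesssim\prod_i|F_i|^{1-\eps}.
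\]
\end{proposition}

\begin{proof}
We may assume that $\eps\leq1/k$. For $1\leq i<j\leq k$ put $n'_{ij}=\max(n_{ij},n_{0i},n_{0j})$, and let $N=\sum n_{ij}'$. Since $n'_{ij}\geq\frac12(n_{0i}+n_{0j})$, we have $|\bn|\leq N+\frac2{k-1}N$. Let $Y$ be the $L^1([0,1]^d)$ norm of $\sup_t|T_{\bn,t}(1_F)|$. By \eqref{crude2},
\begin{equation}\label{Y2}
Y\lesssim2^{N+\frac{2}{k-1}N-\frac d2n'_{ij}}\,(|F_i||F_j|)^{-1/2}\prod_l|F_l|\qquad(1\leq i<j\leq k).
\end{equation}

We also claim that $Y\lesssim2^N\prod_l|F_l|$. Let $n_{0a}$ be the largest of the $n_{0i}$, and let $n_{bc}$ be the largest of the $n_{ij}$ with $i,j\geq1$. Fix $y_1,\ldots,y_k$. If the kernel is nonzero for some $t$, then the vectors $y_i-y_a$, $i\neq a$, are uniformly linearly independent, and
\[
\big||x-y_i|^2-|x-y_a|^2\big|\leq2^{-n_{0i}}\quad(i\neq a),\qquad\big||x-y_a|^2-|y_b-y_c|^2\big|\leq2^{-\min(n_{0a},n_{bc})}.
\]
These conditions confine $x$ to $k-1$ transversal slabs and one shell, whose intersection has measure $O(2^{-\sum_{i\neq a}n_{0i}-\min(n_{0a},n_{bc})})$. The kernel is $O(2^{|\bn|})$, and $\sum_{1\leq i<j}n_{ij}+(n_{0a}-n_{bc})_+\leq N$. This proves the claim.

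Take the geometric mean of the bounds \eqref{Y2}, each with weight $\frac{2\eps}{k-1}$, and of the claim, with weight $1-k\eps$. The result is
\[
Y\lesssim2^{N(1-\frac{(d-2k)\eps}{k-1})}\prod_l|F_l|^{1-\eps},
\]
which is summable in $\bn$.
\end{proof}

We also need a smoothing estimate. Suppose that $b$ is bounded and has mean zero on every dyadic cube of side $2^{-\ell}$, and that the other inputs are bounded by $1$. Then for some $c>0$,
\begin{equation}\label{smooth}
\Big\|\sup_{1\leq t\leq2}|S^k_t(\ldots,b,\ldots)|\Big\|_2\lesssim2^{-c\ell}\|b\|_2 .
\end{equation}
Indeed, consider the norm of $\sup_t|T_{\bn,t}|$ in $L^2(Q)$ for a unit dyadic cube $Q$. By \eqref{crude2} it is $O(2^{-c|\bn|}\|b\|_{L^2(7Q)})$. It is also $O(2^{2|\bn|-\ell}\|b\|_{L^2(7Q)})$, because the kernel has gradient $O(2^{2|\bn|})$. Sum the smaller bound over $\bn$, and then sum the squares over $Q$.

\subsection{Summing over scales}
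Let $E$ be $\{1\}$ or $[1,2]$, and write $S^k_E:=\sup_{m\in\mathbb Z}\sup_{t\in2^mE}|S^k_t|$. Thus $S^k_E$ is $S^k_{\lac}$ or $S^k_*$.

\begin{proposition}\label{scales}
Let $1<p_i<\infty$, and let $s$ satisfy $\frac1s\leq\frac1{p_i}+\frac1{p_j}$ for all $i\neq j$. Suppose that $S^1_E$ is bounded on each $L^{p_i}$ and that
\[
\Big\|\sup_{t\in E}S^k_t(1_F)\Big\|_{L^s([0,1]^d)}\lesssim\prod_i|F_i|^{1/p_i}\qquad(F_i\subseteq Q_0).
\]
Then for all sets $F_i$ of finite measure and all $0<\lambda<1$,
\[
|\{S^k_E(1_F)>\lambda\}|\lesssim\log(2/\lambda)\,\lambda^{-r}\prod_i|F_i|^{r/p_i}.
\]
\end{proposition}

\begin{proof}
Put $V=(c\lambda)^{-r}\prod_i|F_i|^{r/p_i}$ with $c$ small, and put $\alpha_i=|F_i|/V$. Then $\prod_i\alpha_i^{1/p_i}=c\lambda$. Let $\ell_0$ be an integer comparable to a large multiple of $\log(2/\lambda)$.

If $\alpha_i<1$, take the maximal dyadic cubes in which $F_i$ has density greater than $\alpha_i$. They cover $F_i$ almost everywhere and have total measure at most $V$. We discard those $x$ that lie in the $7$-fold dilate of one of these cubes. For the remaining $x$ and for $t\in2^mE$, cubes of side at least $2^m$ play no role. So we may replace $1_{F_i}$ by
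\[
1_{F_i^m}+g_i^m+\sum_{\ell>\ell_0}b_{i,m-\ell}.
\]
Here $F_i^m$ is the part of $F_i$ in the cubes with side in $[2^{m-\ell_0},2^m)$. On each smaller cube, $g_i^m$ is the average of $1_{F_i}$, and $b_{i,m-\ell}$ is $1_{F_i}$ minus this average on the cubes of side $2^{m-\ell}$. If $\alpha_i\geq1$, let $g_i^m=1_{F_i}$ and let the other terms vanish. In both cases the three terms are bounded by $1$, and
\[
0\leq g_i^m\lesssim\alpha_i^{1/p_i},\qquad\sum_m|F_i^m|\leq\ell_0|F_i|,\qquad\sum_m\|b_{i,m}\|_2^2\leq|F_i| .
\]
Expand $S^k_t$ into $3^k$ terms. For each term we bound the measure of the set where its supremum over $m$ and $t$ exceeds $3^{-k}\lambda$.

Suppose that the term contains the $b$'s in the $i$th slot, so that $|F_i|<V$. Rescale \eqref{smooth}, bound the supremum in $m$ by an $\ell^2$ sum, and sum in $\ell$. The $L^2$ norm is $O(2^{-c'\ell_0}|F_i|^{1/2})$ for some $c'>0$. So the level set has measure $O(V)$.

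For any other term, let $I$ be the set of slots containing $1_{F_i^m}$. If $I=\emptyset$, the term is $O(c\lambda)$ and the level set is empty. If $I=\{i\}$, the term is $O(\lambda\alpha_i^{-1/p_i}S^1_E1_{F_i})$, and the level set has measure $O(|F_i|/\alpha_i)=O(V)$.

If $|I|\geq2$, put $\frac1{s_I}=\sum_{i\in I}\frac1{p_i}$, so that $s_I\leq s$. On a dyadic cube $Q$ of side $2^m$, use the rescaled hypothesis with the set $7Q$ in the slots outside $I$. The part of the level set in $Q$ coming from scale $m$ has measure
\[
\lesssim\prod_{i\in I}\Big(\frac{|F_i^m\cap7Q|}{\alpha_i}\Big)^{s_I/p_i}\leq\sum_{i\in I}\frac{|F_i^m\cap7Q|}{\alpha_i}.
\]
The sum over $Q$ and $m$ is $O(\ell_0V)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2}(b) and \ref{t3}(b)]
Since $S^k_E(1_F)\leq1$, the conclusion of Proposition \ref{scales} implies restricted weak type $(p_1/\vartheta,\ldots,p_k/\vartheta,r/\vartheta)$ for every $0<\vartheta<1$. We linearize the supremum and use the multilinear Marcinkiewicz theorem \cite{GK}: restricted weak type on an open set of tuples $(p_1,\ldots,p_k)$, with $\frac1r=\sum_i\frac1{p_i}$, implies strong type on that set.

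For $E=\{1\}$, the hypotheses of Proposition \ref{scales} hold with $s=\frac23$ on the open set described in Theorem \ref{t2}(b). This follows from \eqref{restr} and the lacunary spherical maximal theorem \cite{Cal}. Theorem \ref{t2} is now proved.

If $d$ is so large that $\frac{k-1}{d+2k-2}<\eps_0$, this open set contains the diagonal points with $p$ slightly above $1+\frac{k-1}{d+k-1}$. Varying $\vartheta$ gives all larger finite $p$, and $p=\infty$ is trivial. Together with Theorem \ref{t2}(a) and the inequality $|S^k|\leq S^k_{\lac}$, this proves Theorem \ref{t1}.

For $E=[1,2]$, the hypotheses hold with $s=1$ whenever $\frac{k-1}{d-2k}<\eps_i<\frac12$ for all $i$. This follows from Proposition \ref{loc} and from Stein's theorem \cite{Stein}, which applies because $\eps_i>\frac1d$. The same argument gives Theorem \ref{t3}(b).
\end{proof}

\end{document}
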